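\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\wO}{\widetilde{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Adversarially Robust Approximate Nearest Neighbor Search\\ by Rejection Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Andoni, Haris, Kelman and Onak on Approximate Nearest Neighbor (ANN) search under $Q$ adaptive queries. Given Locality-Sensitive Hashing (LSH) with exponent $\rho$, their theorem provides query time $\wO(dn^{\beta})$ and space $\wO(\sqrt{Q}\,n^{1+\beta})$, where $\beta=\min_k\max\{\rho(c^{1/k}),1/k\}$. Its proof combines a fair ANN data structure with differential privacy.

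We replace both by one rejection sampling loop, analyzed from the definition of LSH with Markov's inequality and Chernoff bounds. The new proof also removes the factor $\sqrt Q$ from the space. In the Hamming hypercube, the same loop with other parameters lowers the exponent from $\Theta(\log\log c/\log c)$ to $O(1/\log c)$.
\end{abstract}

\section{Introduction}
A randomized data structure is usually analyzed on queries that do not depend on its random choices. An \textbf{adaptive adversary} reads each answer before choosing the next query, so it may learn those choices and exploit them. For nearest neighbor search by LSH \citep{IM98}, such an attack was given by \citet{KMS24}. The problem is the following.

\begin{definition}[The $(c,r)$-ANN problem]
Let $S$ be a set of $n$ points in a $d$-dimensional metric space, let $r>0$ and $c>1$, and write $B_S(q,s)=\{x\in S:\|x-q\|\le s\}$. Every point of $B_S(q,cr)$ is a correct answer to the query $q$. The answer $\perp$ is correct exactly when $B_S(q,r)=\emptyset$.
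\end{definition}

\citet{AHKO26} showed that $Q$ adaptive queries can be answered on every dataset with a query exponent that tends to $0$ as $c$ grows. Their algorithm keeps fair near neighbor samplers at several radii and looks for a radius at which sampling is fast. The outcome of that search depends on the hash functions, so they protect it with differential privacy, using about $\sqrt Q$ copies of each sampler. This suggests a question:
\begin{center}
\textit{Does a robust algorithm have to select a radius at all?}
\end{center}

\subsection{Roadmap and Discussion}
It does not. We sample from all radii at once. Cut the range from $r$ to $cr$ into $k$ annuli, give weight $1$ to each point within distance $r$, and divide the weight by $n^{1/k}$ from each annulus to the next. Our answer is sampled according to these weights, so its distribution does not involve the hash functions.

Sampling is fast for the following reason. The tables built for one radius cannot filter out the next annulus. But a point in that annulus is itself an acceptable answer, only $n^{1/k}$ times lighter, so the time wasted on it can be charged to its own weight. After $k$ steps the weight is $1/n$, and all remaining points together can be charged to a dummy outcome $\perp$ of weight $1$.

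Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:main} contains the algorithm and the whole proof.

\subsection{Our Results and Techniques}
\paragraph{Robustness via Weighted Annuli}
We prove Theorem~1.4 of \citet{AHKO26} with the factor $\sqrt Q$ deleted from its space bound. Throughout, $\wO$ hides factors polynomial in $\log(nQ/\delta)$.

\begin{theorem}\label{thm:main}
Consider a metric space with monotone LSH of exponent $\rho(\cdot)$, and let
\[
\beta=\min_{k\in\mathbb Z_{\ge1}}\max\{\rho(c^{1/k}),1/k\}.
\]
For every $Q\ge1$ and $\delta\in(0,1)$ there is a $(c,r)$-ANN data structure of size $\wO(n^{1+\beta})$ with the following guarantee. Against any adaptive adversary, with probability at least $1-\delta$, all $Q$ answers are correct and each is computed in time $\wO(dn^\beta)$.
\end{theorem}

\paragraph{A Better Exponent in the Hypercube}
For Hamming distance, \citet{AHKO26} evaluate $\beta$ at $\rho(c)=1/(2c-1)$ and obtain $\beta=\Theta(\log\log c/\log c)$. This value of $\rho$ comes from the data-dependent scheme of \citet{AR15}, which is not a hash family in the sense of Definition~\ref{def:lsh}. We recover that bound too, and improve it, using only bit sampling. The proof is in Appendix~\ref{app:cube} and plays no part in Theorem~\ref{thm:main}.

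\begin{theorem}\label{thm:cube}
In the hypercube $\{0,1\}^d$, Theorem~\ref{thm:main} holds with $\beta$ replaced by
\[
\tau=1\Big/\min_{m\in\mathbb Z_{\ge1}} m\,c^{1/m}.
\]
We have $\tau=1/c$ for $c\le4$. For every $c>1$, $\tau$ is at most $1/(e\ln c)$ and at most the value of $\beta$ given by $\rho(c)=1/(2c-1)$.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
 & Query Time & Space & Update Time\\ \hline
\citet[Theorem 1.4]{AHKO26} & $\wO(dn^\beta)$ & $\wO(\sqrt Q\,n^{1+\beta})$ & $\wO(\sqrt Q\,dn^\beta)$\\ \hline
Theorem~\ref{thm:main} & $\wO(dn^\beta)$ & $\wO(n^{1+\beta})$ & $\wO(dn^\beta)$\\ \hline
Theorem~\ref{thm:cube} (hypercube) & $\wO(dn^\tau)$ & $\wO(n^{1+\tau})$ & $\wO(dn^\tau)$\\ \hline
\end{tabular}
\caption{Robust $(c,r)$-ANN on worst-case datasets.}
\end{table}

\section{Related Work}
The use of differential privacy to protect an algorithm's random bits is due to \citet{HKMMS22}; see \citet{WZ26} for a survey. \citet{FFLSWZ25} apply it to ANN when the number of points near each query is bounded. Another approach succeeds on all queries simultaneously by a union bound over a net, at a cost that grows with the dimension \citep{CN20,AHKO26,BGG26}.

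Our ingredients come from earlier work. The concentric radii are from \citet{AHKO26}, as is the principle that an output distribution independent of the hash functions gives robustness. Rejection sampling from LSH buckets was developed for uniform sampling by \citet{HM19} and \citet{AHMPS22}. Geometric weight levels, each with its own LSH tables, were used for kernel density estimation by \citet{CKNS20}. Accepting an element only from the first set that contains it is the rule of \citet{KL83}, and our backward scan is in the spirit of the self-adjusting algorithm of \citet{KLM89}. The last step of the proof is the ``identical until bad'' argument familiar from cryptography \citep{BR06}. What we add is a choice of output distribution that these tools can sample quickly on every dataset.

\subsection{Comparison with \texorpdfstring{\citet{AHKO26}}{Andoni et al. (2026)}}
Theirs is the only earlier proof of the theorem that we know of.
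\begin{description}
\item[Methodology] They invoke the exact fair sampler of \citet{AHMPS22} and estimate, for each annulus, the probability that it halts quickly. Releasing these estimates safely takes the Laplace mechanism, amplification by subsampling, two composition theorems and the generalization theorem of differential privacy. We estimate nothing and use none of these results. Our sampler is given and analyzed in full.
\item[Assumptions] The adversary and the monotone LSH hypothesis are the same as theirs. Neither proof restricts the dataset.
\item[Performance] The query time is the same up to logarithmic factors. In the space and update time, the dependence on $Q$ drops from $\sqrt Q$ to polylogarithmic.
\end{description}

\section{Preliminaries}\label{sec:prelim}
\paragraph{The Adversarial Robustness Model}
We use the game of \citet[Definition~3.1]{AHKO26}. A computationally unbounded adversary picks $S$, and the algorithm preprocesses it with private randomness. In each of $Q$ rounds the adversary picks a query, knowing all earlier answers, and the algorithm replies using fresh private coins. By fixing its coins, we may assume that the adversary is deterministic.

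\paragraph{Locality-Sensitive Hashing}
Our hypothesis on the metric space, including monotonicity, is that of \citet[Definition~3.3]{AHKO26}.

\begin{definition}[Monotone LSH]\label{def:lsh}
A metric space has monotone LSH of exponent $\rho(\cdot)$ if for each radius $s>0$ and factor $a>1$ there is a random function $h$ with the following property. The probability that $h(x)=h(y)$ is a non-increasing function of $\|x-y\|$, which is at least $p_1$ when $\|x-y\|\le s$ and at most $p_2$ when $\|x-y\|\ge as$, where $\log(1/p_1)/\log(1/p_2)\le\rho(a)$.
\end{definition}

We keep the usual conventions behind the oblivious bounds of $\wO(dn^\rho)$ time and $\wO(n^{1+\rho})$ space. The numbers $c,p_1,p_2$ are constants, computing a hash value or a distance takes $O(d)$ time, and the space bound counts the hash tables, which hold pointers to the points.

We may raise $p_1$ to the infimum of the collision probability over pairs at distance at most $s$. This does not increase the exponent, and by monotonicity all other pairs then collide with probability at most $p_1$. Let $g$ be the concatenation of $K=\lceil\log_{1/p_2}n\rceil$ independent copies of $h$, and let $\alpha=p_1^K\ge p_1n^{-\rho(a)}$. Then
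\begin{equation}\label{eq:lsh}
\Pr[g(x)=g(y)]\quad
\begin{cases}
\ \ge\alpha&\text{if }\|x-y\|\le s,\\
\ \le\alpha&\text{if }\|x-y\|>s,\\
\ \le1/n&\text{if }\|x-y\|>as.
\end{cases}
\end{equation}

\paragraph{Chernoff Bounds}
Let $X$ be a sum of independent $[0,1]$-valued random variables. If $\EE X\ge m$, then $\Pr[X\le m/2]\le e^{-m/8}$. If $\EE X\le m$, then $\Pr[X\ge2m]\le e^{-m/3}$.

\section{Robust ANN via Weighted Annuli}\label{sec:main}
Fix the integer $k$ that attains $\beta$, and for $0\le i\le k$ put
\[
r_i=c^{i/k}r,\qquad w_i=n^{-i/k}.
\]
Let $\eps=\delta/(5Q)$, and let $\lambda=O(\log(nQ/\delta))$ be a positive integer with $\lambda n2^{-\lambda}\le\eps$.

\paragraph{The Target Distribution}
Given a query $q$, the \emph{level} $\ell(x)$ of $x\in S$ is the least $i<k$ with $\|x-q\|\le r_i$, or $k$ if there is no such $i$. Define a distribution $\mu_q$ on $\perp$ and the points of level less than $k$ by
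\[
\mu_q(\perp)=\frac1Z,\qquad \mu_q(x)=\frac{w_{\ell(x)}}Z,\qquad\text{where } Z=1+\sum_{x:\,\ell(x)<k}w_{\ell(x)}.
\]
The points of level $k$ weigh $1/n$ each, so
\begin{equation}\label{eq:Z}
\sum_{x\in S}w_{\ell(x)}\le Z.
\end{equation}
The \emph{ideal answer} to $q$ is the first point among $\lambda$ independent samples from $\mu_q$, or $\perp$ if all of them are $\perp$. Its distribution $\pi_q$ depends only on $S$ and $q$.

\paragraph{The Data Structure}
For $0\le i<k$, apply \eqref{eq:lsh} with $s=r_i$ and $a=c^{1/k}$, and write $\alpha_i$ for the resulting $\alpha$. Draw $L_i=\lceil\lambda/\alpha_i\rceil$ independent such functions $g_{i1},\dots,g_{iL_i}$, and store $S$ in one table for each. The tables of all levels form one \emph{copy}. We keep $\lambda$ independent copies and write $H$ for the collection of all their hash functions. Algorithm~\ref{alg:query} answers a query without modifying the tables.\footnote{We assume that draws can be made exactly. Rounding each $w_i$ down to a power of two reduces a draw to picking a uniform integer, and at most doubles the quantity $M$ in the analysis.}

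\begin{algorithm}[ht]
\caption{Answering a query $q$}\label{alg:query}
\begin{algorithmic}[1]
\State In every copy, locate the buckets $A_{ij}=\{x\in S:g_{ij}(x)=g_{ij}(q)\}$, and compute $W=1+\sum_{i,j}w_i|A_{ij}|$ from their stored sizes.\label{line:setup}
\State From here on, use only a copy with the smallest $W$.
\While{$\perp$ has been drawn fewer than $\lambda$ times}
  \State Draw $\perp$ with probability $1/W$, or a triple $(i,j,x)$, $x\in A_{ij}$, each with probability $w_i/W$.
  \If{a triple was drawn and $\ell(x)=i$}
    \State Test $A_{i,j-1},A_{i,j-2},\dots,A_{i,1}$ in this order, stopping at the first that contains $x$.\label{line:scan}
    \State \textbf{if} none of them contains $x$ \textbf{then return} $x$ \Comment{the triple is \emph{accepted}}
  \EndIf
\EndWhile
\State \textbf{return} $\perp$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
Let $L=\max_iL_i=O(\lambda n^{\rho(c^{1/k})})$ and $M=\max\{L,\,2\lambda n^{1/k}\}=\wO(n^\beta)$.

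\begin{definition}[Good Queries]
A query is \textbf{good} for $H$ if
\begin{enumerate}
\item[(a)] in every copy, every point of level $i<k$ lies in at least one of $A_{i1},\dots,A_{iL_i}$, and
\item[(b)] some copy has $W\le4kMZ$.
\end{enumerate}
\end{definition}

We show that a fixed query is almost always good, that good queries are answered quickly and with the ideal distribution, and finally that adaptivity does not help to find a query that is not good.

\begin{lemma}\label{lem:fixed}
For fixed $S$ and $q$, the query $q$ is good with probability at least $1-2\eps$ over $H$.
\end{lemma}
\begin{proof}
In a given copy, a point of level $i<k$ misses all $L_i$ buckets with probability at most $(1-\alpha_i)^{L_i}\le e^{-\lambda}$. Hence (a) fails with probability at most $\lambda ne^{-\lambda}\le\eps$.

For (b), consider one copy, and let $m_i(x)$ be the expected number of indices $j$ with $x\in A_{ij}$. For every $i<k$ and $x\in S$ we have
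\begin{equation}\label{eq:key}
w_i\,m_i(x)\le M\,w_{\ell(x)}.
\end{equation}
This follows from \eqref{eq:lsh} in three cases.
\begin{itemize}
\item If $\ell(x)\le i$, then $m_i(x)\le L$ and $w_i\le w_{\ell(x)}$.
\item If $\ell(x)=i+1$, then $\|x-q\|>r_i$. So $m_i(x)\le L_i\alpha_i\le2\lambda$, while $w_i=n^{1/k}w_{\ell(x)}$.
\item If $\ell(x)>i+1$, then $\|x-q\|>r_{i+1}$. So $m_i(x)\le L/n\le Lw_{\ell(x)}$, while $w_i\le1$.
\end{itemize}
Summing \eqref{eq:key} over $i$ and $x$ and using \eqref{eq:Z} gives $\EE W\le1+kMZ\le2kMZ$. By Markov's inequality, a copy has $W>4kMZ$ with probability at most $1/2$. The copies are independent, so (b) fails with probability at most $2^{-\lambda}\le\eps$.
\end{proof}

\begin{lemma}\label{lem:good}
Fix $H$ and a query $q$ that is good for it. Then the output of Algorithm~\ref{alg:query} has distribution exactly $\pi_q$. With probability at least $1-3\eps$, it is correct and is computed in time $\wO(dkM)$.
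\end{lemma}
\begin{proof}
View the draws as an infinite i.i.d.\ sequence. Call a draw \emph{decisive} if it is $\perp$ or an accepted triple.

\emph{Distribution.} By (a), each point $x$ of level $i<k$ has exactly one accepted triple, namely $(i,j,x)$ for the least $j$ with $x\in A_{ij}$. Points of level $k$ have none. So a draw is decisive with probability $Z/W$, and the decisive draws are independent samples from $\mu_q$. The algorithm returns the first point among the first $\lambda$ of them, or $\perp$ if there is none. This is the ideal answer.

\emph{Correctness.} Any returned point is within distance $r_{k-1}\le cr$ of $q$. If $B_S(q,r)\neq\emptyset$, then $Z\ge1+w_0=2$, so $\perp$ is returned with probability $Z^{-\lambda}\le\eps$.

\emph{Time.} Let $N=\lceil8\lambda W/Z\rceil\le9\lambda W/Z$, which is $O(\lambda kM)$ by (b). In expectation, at least $8\lambda$ of the first $N$ draws are decisive. By the first Chernoff bound, the loop ends within $N$ draws except with probability $e^{-\lambda}\le\eps$.

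Next we count the tests in line~\ref{line:scan}. Fix a point $x$ of level $i<k$, and let $j_1<\dots<j_t$ be the indices $j$ with $x\in A_{ij}$. The corresponding triples cost $j_1-1,\ j_2-j_1,\ \dots,\ j_t-j_{t-1}$ tests, and these numbers sum to less than $L$. Each of these triples is drawn with probability $w_i/W$. Summing over $x$, one draw costs at most $LZ/W$ tests in expectation, and never more than $L$. So $N$ draws cost at most $9\lambda L$ tests in expectation. By the second Chernoff bound, they cost at most $18\lambda L$ except with probability $e^{-3\lambda}\le\eps$.

Finally, line~\ref{line:setup} makes at most $\lambda kL$ lookups. A draw is a binary search in the prefix sums of the numbers $w_i|A_{ij}|$, a uniform choice within a bucket, and a distance computation. A test compares a hash value of $x$ with that of $q$. Each of these $O(\lambda kM)$ operations takes $\wO(d)$ time.
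\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $\lambda kL$ tables, so the space is $\wO(kLn)=\wO(n^{1+\beta})$.

Compare the real game with an \emph{ideal game}, in which $H$ is drawn but ignored and each query $q$ is answered by a fresh sample from $\pi_q$. In the ideal game the queries are independent of $H$. By Lemma~\ref{lem:fixed}, the probability that one of them is not good is at most $2\eps Q$.

This probability is the same in the real game. To see this, fix $H$, and consider any sequence of queries and answers $q_1,a_1,\dots,a_{t-1},q_t$ that follows the adversary's strategy and in which $q_t$ is the first query that is not good. By Lemma~\ref{lem:good}, each of the two games begins with this sequence with probability $\prod_{u<t}\pi_{q_u}(a_u)$. Now sum over all such sequences and average over $H$.

Given $H$ and the past, a round with a good query is incorrect or exceeds the time bound $\wO(dkM)=\wO(dn^\beta)$ with probability at most $3\eps$, again by Lemma~\ref{lem:good}. The total failure probability is therefore at most $2\eps Q+3\eps Q=\delta$.
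\end{proof}

\paragraph{Updates to the Dataset}
Let $n$ bound the size of $S$ at all times, and keep the tables and buckets as balanced search trees with subtree sizes. An insertion or deletion changes one bucket per table and takes $\wO(dn^\beta)$ time. The proof applies with the pair (current dataset, query) in place of the query. In the ideal game this pair is independent of $H$, even if the updates are chosen adaptively.

\section{Conclusion}
Letting the probability of an answer decay with its distance removes the need to select an annulus, and with it the need for differential privacy. In the hypercube with $c\le4$, the resulting robust algorithm has the same exponent $1/c$ as oblivious bit sampling. We do not know whether $Q$ adaptive queries can be answered in time $\wO(dn^{\rho(c)})$ and space $\wO(n^{1+\rho(c)})$ for every $c$.

\appendix
\section{Proof of Theorem~\ref{thm:cube}}\label{app:cube}
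For $u\ge1$ let $\gamma(u)=\min_{m\in\mathbb Z_{\ge1}}mu^{1/m}$, so that $\tau=1/\gamma(c)\le1$. The function $\gamma$ is non-decreasing, and for $u,v\ge1$,
\begin{equation}\label{eq:gamma}
\gamma(v)\le v,\qquad\gamma(uv)\le\gamma(u)+v.
\end{equation}
The first inequality is the case $m=1$. The second follows from the AM--GM inequality $mu^{1/m}+v\ge(m+1)(uv)^{1/(m+1)}$.

\begin{claim}
In the hypercube, Algorithm~\ref{alg:query} with suitable parameters achieves the guarantee of Theorem~\ref{thm:main} with exponent $\tau$.
\end{claim}
\begin{proof}
Assume $n\ge2$. Take $k=\lceil c^2\log_2n\rceil$, $\theta=c^{1/k}$ and $r_i=\theta^ir$. By convexity $\theta-1\le(c-1)/k$, so $n^{c(\theta-1)}\le2$. Use the weights
\[
w_0=1,\qquad w_i=n^{-\tau\gamma(\theta^i)}\quad(1\le i\le k).
\]
They are non-increasing and $w_k=1/n$, so \eqref{eq:Z} still holds.

A hash function of level $i$ deletes each coordinate independently with probability $n^{-\tau/r_i}$ and outputs the remaining ones. A bucket is identified by one of its points, so these long keys need not be stored. Points at distance $s$ collide with probability exactly $n^{-\tau s/r_i}$. The first line of \eqref{eq:lsh} thus holds with $\alpha_i=n^{-\tau}$, and $L_i=L=\lceil\lambda n^\tau\rceil$.

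Beyond these facts, Section~\ref{sec:main} used the weights and the hash functions only to prove \eqref{eq:key}. We verify \eqref{eq:key} with $M=2L$. Write $\ell=\ell(x)$. The case $\ell\le i$ is unchanged. If $\ell>i$, then
\[
\|x-q\|/r_i>\theta^{\ell-i-1}\ge\theta^{\ell-i}-c(\theta-1),
\]
and therefore
\[
w_i\,m_i(x)\le2L\,w_i\,n^{-\tau\theta^{\ell-i}}\le2L\,w_\ell.
\]
The last step is \eqref{eq:gamma} with $u=\theta^i$ and $v=\theta^{\ell-i}$, using its first inequality if $i=0$ and its second otherwise. The analysis of Section~\ref{sec:main} now gives space $\wO(kLn)=\wO(n^{1+\tau})$ and time $\wO(dkM)=\wO(dn^\tau)$.
\end{proof}

The remaining statements of Theorem~\ref{thm:cube} are numerical.

\begin{claim}
We have $\gamma(c)=c$ for $c\le4$. For all $c>1$ and all integers $k\ge1$, we have $\gamma(c)\ge e\ln c$ and $\gamma(c)\ge\min\{2c^{1/k}-1,\,k\}$.
\end{claim}
\begin{proof}
For $m\ge2$, the inequality $c\le mc^{1/m}$ is equivalent to $c\le m^{m/(m-1)}$, and $m^{m/(m-1)}\ge4$. This gives the first statement. The second follows from $e^z\ge ez$ with $z=(\ln c)/m$.

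For the third, let $y=\min\{2c^{1/k}-1,k\}$. If $k=1$, then $y\le1\le\gamma(c)$, so assume $k\ge2$. Then $y\le2\sqrt c-1\le c$. If $y\le2$, it follows that $y\le\min\{c,2\}\le\gamma(c)$. If $y>2$, then $c^{1/k}>3/2$, and so $\gamma(c)\ge e\ln c>ek\ln(3/2)>k\ge y$.
\end{proof}

\end{document}
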